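\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\mv}[1]{\boldsymbol{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Power-Control Proof of Uplink-Downlink Duality\\ with Compressing Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a cellular network in which relays connect the users to a central processor over rate-limited fronthaul links. Liu, Liu, Patil, and Yu proved that, with compression-based relaying, the uplink and the downlink of this network have the same achievable rate region under common sum-power and fronthaul constraints. For Wyner-Ziv and multivariate compression, their proof is a long analysis of the dual of a semidefinite program. This paper gives a short proof that covers all four cases of their result at once and uses no convex duality. The main observation is that one unit triangular matrix parametrizes both compression strategies: its columns are prediction filters in the uplink and noise-shaping filters in the downlink. Once this matrix is fixed, each relay behaves as one more user, and the uplink and the downlink become ordinary power control problems with transposed gain matrices.
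\end{abstract}

\section{Introduction}

A Gaussian multiple-access channel and the broadcast channel obtained by reversing its links support the same rates with the same total power. For single-antenna users there is a simple reason. Once the beamformers are fixed, the signal-to-interference-plus-noise ratio (SINR) requirements are linear inequalities in the powers, and reversing the links transposes their coefficient matrix.

In a cooperative cellular network, the antennas belong to separate relays, which exchange compressed signals with a central processor (CP) over fronthaul links of finite capacity. Liu, Liu, Patil, and Yu \cite{LLPY} showed that the duality survives, even when the uplink uses Wyner-Ziv compression and the downlink uses multivariate compression. The fronthaul rates then involve Schur complements, and the downlink design includes a full noise covariance matrix, so the linear argument appears to be unavailable. The purpose of this paper is to show that it applies after a change of variables.

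\subsection{Prior Works on Uplink-Downlink Duality}

\subsubsection{Duality Without Relays}
The transposition argument is developed in \cite{RLT,SB} for linear processing, and in \cite{VT} also for successive interference cancellation and dirty-paper coding. Lemma~\ref{lem:pc} below is a version of this classical argument, written with the monotone power iteration of \cite{Yates}.

\subsubsection{Duality With Compressing Relays}
For independent compression, Liu, Patil, and Yu \cite{LPY} eliminate the quantization noise levels and apply the transposition argument to the user powers. To our knowledge, the only previous proof for Wyner-Ziv and multivariate compression is that of \cite{LLPY}. It writes the downlink problem as a semidefinite program and takes the Lagrangian dual. It then shows that the optimal dual matrices have rank one, reduces a matrix inequality to scalar constraints, and proves that a system of nonlinear equations has a unique solution. This takes eight propositions and seven appendices. It assumes strict feasibility, and a separate continuity argument identifies the feasible sets. Fan, Liu, Liu, and Chang \cite{FLLC} later extended the semidefinite approach to the joint optimization of beamforming and compression.

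\subsubsection{Related Ideas}
Triangular structure has appeared in this problem before. Park, Simeone, Sahin, and Shamai \cite{PSSS} implement multivariate compression by successive estimation and per-relay compression, and the rank-one dual matrices of \cite[Proposition~7]{LLPY} amount to a Cholesky factorization of the uplink covariance. Duality for integer-forcing pairs an integer matrix with its transpose \cite{HNS}. El Bakoury and Nazer \cite{EN} establish an integer-forcing duality for networks with fronthaul, in which a reversed source code correlates the downlink quantization noises. For a single source, a duality between predictive and noise-shaping quantizers is given in \cite{OE}.

\subsection{Overview of Main Results}

We reprove Theorems 1--4 of \cite{LLPY}, which concern the following pairs of strategies.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Case & Uplink decoding / downlink encoding & Uplink / downlink compression\\
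\hline
I & linear / linear & independent / independent\\
II & successive cancellation / dirty-paper coding & independent / independent\\
III & linear / linear & Wyner-Ziv / multivariate\\
IV & successive cancellation / dirty-paper coding & Wyner-Ziv / multivariate\\
\hline
\end{tabular}
\end{center}
The contribution is a reduction of all four cases to power control. In the uplink, a Schur complement is the least error variance of a linear predictor, and we make the predictors design variables. In the downlink, the Schur complements are the pivots of a triangular factorization of the noise covariance, and we make the factors design variables. Both sets of filters range over the same triangular matrices. For any one such matrix, a fronthaul constraint of $C$ bits is exactly an SINR constraint with target $1/(2^C-1)$ for a virtual user. The resulting proof needs only the Gram-Schmidt procedure and the convergence of bounded monotone sequences. It makes no strict feasibility assumption.

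\subsection{Organization}

Section~\ref{sec:model} defines the rate regions, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof} proves it. Sections~\ref{sec:rel} and \ref{sec:app} interpret and apply the construction, and Section~\ref{sec:end} concludes.

{\it Notation}: Vector inequalities are entrywise, $\mv e_m$ is the $m$-th standard basis vector, and $\mv X^{(m,l)}$ is an entry of $\mv X$. For $\mv X\succeq\mv 0$, define
\begin{equation}\label{eq:schur}
\mv X^{(m|<m)}=\min\big\{\mv a^H\mv X\mv a:\ a_m=1,\ a_l=0 \text{ for all } l>m\big\},
\end{equation}
and define $\mv X^{(m|>m)}$ in the same way with $a_l=0$ for all $l<m$. If $\mv X$ is the covariance of a zero-mean random vector, these are the error variances of the best linear estimates of its $m$-th entry from the preceding entries and from the following entries, respectively. For $\mv X\succ\mv 0$, completing the square shows that they are the usual Schur complements.

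\section{System Model and Achievable Rate Regions}\label{sec:model}

We use the model of \cite{LLPY}. There are $K$ users and $M$ relays, each with one antenna. User $k$ has uplink channel $\mv h_k\in\mathbb C^M$ and downlink channel $\mv h_k^H$. Every receiving antenna has independent Gaussian noise of variance $\sigma^2>0$. The sum-power budget is $P$, and relay $m$ has fronthaul capacity $C_m\in(0,\infty)$; a relay with no fronthaul is omitted from the network. User $k$ has a symbol $s_k\sim\mathcal{CN}(0,1)$ and a unit-norm receive or transmit beamformer $\mv u_k$. The symbols are independent of one another and of all noises.

We write the formulas for the uplink decoding order $1,\ldots,K$ and decompression order $1,\ldots,M$, and for the downlink encoding order $K,\ldots,1$ and compression order $M,\ldots,1$. Relabeling the users and the relays gives all other orders.

\subsection{Multiple-Access Channel with Compressing Relays}

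User $k$ sends $\sqrt{p_k^{\rm ul}}s_k$, where $p_k^{\rm ul}\ge0$, so the total power is $\sum_kp_k^{\rm ul}$. Compression at relay $m$ adds independent Gaussian noise of variance $q_m\ge0$. The vector recovered by the CP has covariance
\begin{equation}
\mv\Gamma=\sigma^2\mv I+\sum_{k=1}^Kp_k^{\rm ul}\mv h_k\mv h_k^H+{\rm diag}(q_1,\ldots,q_M).
\end{equation}

\subsubsection{Compression Strategies}
Relay $m$ needs rate $\log_2(\mv\Gamma^{(m,m)}/q_m)$ with independent compression and $\log_2(\mv\Gamma^{(m|<m)}/q_m)$ with Wyner-Ziv compression. The fronthaul constraints are therefore, for every $m$,
\begin{equation}\label{eq:ulC}
\mv\Gamma^{(m,m)}\le2^{C_m}q_m\quad\text{(Cases I, II)},\qquad\quad
\mv\Gamma^{(m|<m)}\le2^{C_m}q_m\quad\text{(Cases III, IV)}.
\end{equation}

\subsubsection{Decoding Strategies}
Let $\theta_{kj}=1$ if user $j$ interferes with user $k$, and $\theta_{kj}=0$ otherwise. Thus $\theta_{kj}=1$ for $j\ne k$ in Cases I and III, and for $j>k$ in Cases II and IV. User $k$ attains the rate $R_k\ge0$ if
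\begin{equation}\label{eq:ulR}
\frac{p_k^{\rm ul}|\mv u_k^H\mv h_k|^2}{\sum_j\theta_{kj}p_j^{\rm ul}|\mv u_k^H\mv h_j|^2+\sum_mq_m|\mv u_k^H\mv e_m|^2+\sigma^2}\ge2^{R_k}-1.
\end{equation}

\subsubsection{Achievable Rate Regions}
A tuple $\{R_k\}$ is \emph{uplink feasible}, for given beamformers and orders, if \eqref{eq:ulC} and \eqref{eq:ulR} can be met with total power at most $P$. In each case, $\mathcal R^{\rm ul}(\{C_m\},P)$ is the closed convex hull of the tuples that are uplink feasible for some beamformers and orders.

\subsection{Broadcast Channel with Compressing Relays}

The relays transmit $\sum_k\sqrt{p_k^{\rm dl}}\mv u_ks_k+\mv\eta$, where $p_k^{\rm dl}\ge0$ and $\mv\eta\sim\mathcal{CN}(\mv0,\mv Q)$ is the quantization noise. The transmit covariance is
\begin{equation}
\mv\Sigma=\sum_{k=1}^Kp_k^{\rm dl}\mv u_k\mv u_k^H+\mv Q,
\end{equation}
and the total power is ${\rm tr}(\mv\Sigma)$.

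\subsubsection{Compression Strategies}
The admissible covariances are the diagonal $\mv Q\succeq\mv0$ in Cases I and II, and all $\mv Q\succeq\mv0$ in Cases III and IV. Relay $m$ needs rate $\log_2(\mv\Sigma^{(m,m)}/\mv Q^{(m|>m)})$, where the denominator is just $\mv Q^{(m,m)}$ if $\mv Q$ is diagonal. The fronthaul constraints are, for every $m$,
\begin{equation}\label{eq:dlC}
\mv\Sigma^{(m,m)}\le2^{C_m}\mv Q^{(m|>m)}.
\end{equation}
In this form, a silent relay, meaning one with $\mv\Sigma^{(m,m)}=0$, uses no fronthaul. This agrees with the removal of unused relays in \cite{LLPY} and with the convention of \cite{FLLC}.\footnote{Requiring $\mv Q\succ\mv0$ instead gives the same closed regions for $P>0$. By \eqref{eq:dlC}, $\mv Q^{(m|>m)}=0$ only at silent relays. Set $\mv Q^{(m,m)}=\epsilon$ at those relays, multiply $\mv Q$ and all powers by $P/(P+M\epsilon)$, and let $\epsilon\to0$. The power and fronthaul constraints hold throughout, and the user rates converge.}

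\subsubsection{Encoding Strategies}
With linear encoding, all other users interfere with user $k$. With dirty-paper coding, only the users $j<k$ do. In either case the indicator of interference is $\theta_{jk}$, and user $k$ attains the rate $R_k$ if
\begin{equation}\label{eq:dlR}
\frac{p_k^{\rm dl}|\mv u_k^H\mv h_k|^2}{\sum_j\theta_{jk}p_j^{\rm dl}|\mv u_j^H\mv h_k|^2+\mv h_k^H\mv Q\mv h_k+\sigma^2}\ge2^{R_k}-1.
\end{equation}

\subsubsection{Achievable Rate Regions}
A tuple $\{R_k\}$ is \emph{downlink feasible}, for given beamformers and orders, if \eqref{eq:dlC} and \eqref{eq:dlR} can be met with an admissible $\mv Q$ and total power at most $P$. In each case, $\mathcal R^{\rm dl}(\{C_m\},P)$ is the closed convex hull of the tuples that are downlink feasible for some beamformers and orders.

\section{Main Results}\label{sec:main}

The following statement combines Theorems 1--4 of \cite{LLPY} with the fixed-beamformer equivalence established in their proofs.

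\begin{theorem}\label{thm}
Consider any of Cases I--IV. Give the uplink and the downlink the same beamformers, the same budget $P$, and the same fronthaul capacities $\{C_m\}$, and let the encoding and compression orders be the reverses of the decoding and decompression orders. Then a rate tuple is uplink feasible if and only if it is downlink feasible. Consequently,
\begin{equation}\label{eq:main}
\mathcal R^{\rm ul}(\{C_m\},P)=\mathcal R^{\rm dl}(\{C_m\},P).
\end{equation}
\end{theorem}

Since $P$ is arbitrary, the two sum-power minimization problems with given beamformers and rate targets are either both infeasible or have the same optimal value.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Fix the beamformers and the targets $\{R_k\}$, and label the users and the relays as in Section~\ref{sec:model}. If $R_k>0$ and $\mv u_k^H\mv h_k=0$ for some $k$, the tuple is infeasible in both directions, so we exclude this. The proof has three steps.

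\subsection{A Common Parametrization of the Compression Strategies}

Let $\mathcal A=\{\mv I\}$ in Cases I and II. In Cases III and IV, let $\mathcal A$ be the set of complex $M\times M$ upper triangular matrices with unit diagonal. Write $\mv a_1,\ldots,\mv a_M$ for the columns of $\mv A\in\mathcal A$.

\begin{lemma}\label{lem:A}
(a) The constraints \eqref{eq:ulC} hold if and only if some $\mv A\in\mathcal A$ satisfies
\begin{equation}\label{eq:ulA}
\mv a_m^H\mv\Gamma\mv a_m\le2^{C_m}q_m\quad\text{for every }m.
\end{equation}
(b) The admissible covariances $\mv Q$ are exactly the matrices
\begin{equation}\label{eq:Q}
\mv Q=\sum_{m=1}^Md_m\mv a_m\mv a_m^H,\qquad\mv A\in\mathcal A,\quad d_1,\ldots,d_M\ge0.
\end{equation}
In any such representation, $\mv Q^{(m|>m)}=d_m$.
\end{lemma}

\begin{IEEEproof}
Both parts are immediate when $\mathcal A=\{\mv I\}$, so consider Cases III and IV. The possible $m$-th columns of $\mv A$ are precisely the vectors in the minimum \eqref{eq:schur}, and the columns can be chosen separately. This proves (a).

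For (b), let $\mv\eta\sim\mathcal{CN}(\mv0,\mv Q)$. Apply the Gram-Schmidt procedure, without normalization, to the random variables $\eta_M,\ldots,\eta_1$ in this order. It gives $\mv\eta=\mv A\mv\xi$, where $\mv A\in\mathcal A$ and $\mv\xi$ has uncorrelated entries, some possibly zero. This is \eqref{eq:Q} with $d_m=\mathbb E|\xi_m|^2$.

Conversely, any matrix \eqref{eq:Q} is the covariance of $\mv\eta=\mv A\mv\xi$, where the $\xi_m$ are uncorrelated with zero mean and variances $d_m$. Since $\mv A$ is unit upper triangular, $\eta_{m+1},\ldots,\eta_M$ span the same space as $\xi_{m+1},\ldots,\xi_M$. This space contains $\eta_m-\xi_m$ and is orthogonal to $\xi_m$. Hence the error in estimating $\eta_m$ from it is $\xi_m$, and $\mv Q^{(m|>m)}=d_m$.
\end{IEEEproof}

\subsection{Relays as Virtual Users}

Fix $\mv A\in\mathcal A$, and take $\mv Q$ as in \eqref{eq:Q}. Regard relay $m$ as user number $K+m$, with channel $\mv h_{K+m}=\mv e_m$ and beamformer $\mv u_{K+m}=\mv a_m$. Collect the remaining variables into
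\[
\mv x=[p_1^{\rm ul},\ldots,p_K^{\rm ul},q_1,\ldots,q_M]^T,\qquad
\mv y=[p_1^{\rm dl},\ldots,p_K^{\rm dl},d_1,\ldots,d_M]^T.
\]
Then
\begin{equation}\label{eq:cov}
\mv\Gamma=\sigma^2\mv I+\sum_{j=1}^{K+M}x_j\mv h_j\mv h_j^H,\qquad
\mv\Sigma=\sum_{j=1}^{K+M}y_j\mv u_j\mv u_j^H.
\end{equation}
For index pairs with $\max(i,j)>K$, put $\theta_{ij}=1$ if $i\ne j$ and $\theta_{ij}=0$ if $i=j$. Define a matrix $\mv G$ and vectors $\mv b,\mv c$ of size $K+M$ by
\[
\mv G^{(i,j)}=\theta_{ij}|\mv u_i^H\mv h_j|^2,\qquad b_i=\|\mv u_i\|^2,\qquad
c_i=\begin{cases}1,&i\le K,\\0,&i>K.\end{cases}
\]
The total powers are $\mv c^T\mv x$ in the uplink and ${\rm tr}(\mv\Sigma)=\mv b^T\mv y$ in the downlink. Because $\mv A$ is unit upper triangular,
\begin{equation}\label{eq:structure}
b_i\ge1\ \text{ for all }i,\qquad\quad\mv G^{(i,j)}=0\ \text{ whenever }K<i\le j.
\end{equation}

For a user $k\le K$, the denominators in \eqref{eq:ulR} and \eqref{eq:dlR} are $(\mv G\mv x)_k+\sigma^2b_k$ and $(\mv G^T\mv y)_k+\sigma^2c_k$, respectively. For a virtual user $i=K+m$, we have $\mv u_i^H\mv h_i=1$ and $c_i=0$, so \eqref{eq:cov} gives
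\begin{align*}
\mv a_m^H\mv\Gamma\mv a_m=\mv u_i^H\mv\Gamma\mv u_i&=x_i+(\mv G\mv x)_i+\sigma^2b_i,\\
\mv\Sigma^{(m,m)}=\mv h_i^H\mv\Sigma\mv h_i&=y_i+(\mv G^T\mv y)_i+\sigma^2c_i.
\end{align*}
Constraints \eqref{eq:ulA} and \eqref{eq:dlC} bound these two quantities by $2^{C_m}x_i$ and $2^{C_m}y_i$, respectively; the latter uses $\mv Q^{(m|>m)}=d_m$. Now let $\mv T$ be the diagonal matrix with entries
\[
t_k=\frac{2^{R_k}-1}{|\mv u_k^H\mv h_k|^2},\qquad t_{K+m}=\frac1{2^{C_m}-1},
\]
where $t_k=0$ if $R_k=0$. The rate, fronthaul, and power constraints of the uplink and of the downlink become
\begin{alignat}{3}
&\mv x\ge\mv0,\qquad&&\mv x\ge\mv T(\mv G\mv x+\sigma^2\mv b),\qquad&&\mv c^T\mv x\le P,\label{eq:U}\\
&\mv y\ge\mv0,\qquad&&\mv y\ge\mv T(\mv G^T\mv y+\sigma^2\mv c),\qquad&&\mv b^T\mv y\le P.\label{eq:D}
\end{alignat}
By Lemma~\ref{lem:A}, the rate tuple is uplink feasible if and only if \eqref{eq:U} is solvable for some $\mv A\in\mathcal A$. It is downlink feasible if and only if \eqref{eq:D} is solvable for some $\mv A\in\mathcal A$.

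\subsection{Equivalence of the Two Power Control Problems}

\begin{lemma}\label{lem:pc}
For each $\mv A\in\mathcal A$, if one of the systems \eqref{eq:U} and \eqref{eq:D} is solvable, then both are.
\end{lemma}

\begin{IEEEproof}
Starting from $\mv x^{(0)}=\mv y^{(0)}=\mv0$, iterate
\begin{equation}\label{eq:iter}
\mv x^{(n+1)}=\mv T(\mv G\mv x^{(n)}+\sigma^2\mv b),\qquad
\mv y^{(n+1)}=\mv T(\mv G^T\mv y^{(n)}+\sigma^2\mv c).
\end{equation}
Put $\mv Z_n=\sum_{l=0}^{n-1}(\mv T\mv G)^l\mv T$. Since $\mv T$ is diagonal, $\mv Z_n^T=\sum_{l=0}^{n-1}(\mv T\mv G^T)^l\mv T$. Thus $\mv x^{(n)}=\sigma^2\mv Z_n\mv b$ and $\mv y^{(n)}=\sigma^2\mv Z_n^T\mv c$. All coefficients are nonnegative, so both sequences are nondecreasing, and
\begin{equation}\label{eq:equal}
\mv c^T\mv x^{(n)}=\sigma^2\mv c^T\mv Z_n\mv b=\mv b^T\mv y^{(n)}.
\end{equation}
By induction on $n$, any solution of \eqref{eq:U} is an upper bound for every $\mv x^{(n)}$, and any solution of \eqref{eq:D} is an upper bound for every $\mv y^{(n)}$. So if either system is solvable, the common value in \eqref{eq:equal} is at most $P$ for all $n$.

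This bounds every entry of $\mv y^{(n)}$, since $b_i\ge1$, and it bounds the first $K$ entries of $\mv x^{(n)}$. For $i>K$, \eqref{eq:structure} shows that $x_i^{(n+1)}$ is a fixed affine function of $x_1^{(n)},\ldots,x_{i-1}^{(n)}$. The remaining entries are therefore bounded by induction on $i$. Hence both sequences converge. Their limits $\mv x^\star$ and $\mv y^\star$ are nonnegative fixed points of \eqref{eq:iter} with $\mv c^T\mv x^\star=\mv b^T\mv y^\star\le P$, so they solve \eqref{eq:U} and \eqref{eq:D}.
\end{IEEEproof}

Uplink and downlink feasibility are thus equivalent. Taking the union over all beamformers and orders, and then the closed convex hull, gives \eqref{eq:main}. Theorem~\ref{thm} is proved.

\section{Duality Relationships}\label{sec:rel}

Table~\ref{tab} lists the correspondence used in the proof. It also explains the reversal of the compression order. The uplink reads $\mv A$ by columns: column $m$ predicts the signal of relay $m$ from those of the relays $l<m$. The downlink reads $\mv A$ by rows: in $\mv\eta=\mv A\mv\xi$, row $m$ adds to $\xi_m$ a combination of the errors already made at the relays $l>m$.

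\begin{table}[ht]
\centering
\caption{Users and relays in the common power control problem}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
 & User $k$ & Relay $m$\\
\hline
Channel & $\mv h_k$ & $\mv e_m$\\
Beamformer & $\mv u_k$ & $\mv a_m$\\
SINR target & $2^{R_k}-1$ & $1/(2^{C_m}-1)$\\
Uplink power variable & $p_k^{\rm ul}$ & $q_m$\\
Downlink power variable & $p_k^{\rm dl}$ & $d_m$\\
Uplink noise$/\sigma^2$ $=$ downlink cost per unit power & $1$ & $\|\mv a_m\|^2$\\
Downlink noise$/\sigma^2$ $=$ uplink cost per unit power & $1$ & $0$\\
\hline
\end{tabular}
\end{table}

For fixed $\mv A$, the reading of the uplink variables as Lagrange multipliers, emphasized in \cite{LLPY}, also follows. Suppose that the systems are solvable and all $R_k>0$, so that $\mv T$ is invertible. The fixed-point equation for $\mv x^\star$ gives, for every $\mv y$,
\[
\sigma^2\mv b^T\mv y-(\mv x^\star)^T\big(\mv T^{-1}\mv y-\mv G^T\mv y-\sigma^2\mv c\big)=\sigma^2\mv c^T\mv x^\star=\sigma^2\mv b^T\mv y^\star.
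\]
The left side is the Lagrangian for minimizing $\sigma^2\mv b^T\mv y$ under the downlink rate and fronthaul constraints. Hence the uplink powers and quantization noise levels in $\mv x^\star$ are optimal multipliers for those constraints.

\section{Application of Duality}\label{sec:app}

The proof converts any feasible uplink design into a downlink design in closed form. Keep the beamformers. Take $\mv A=\mv I$ in Cases I and II. In Cases III and IV, let $\mv a_m$ be the minimizer in \eqref{eq:schur} for $\mv X=\mv\Gamma$. Then \eqref{eq:U} is solvable, so $\mv Z_n\mv b$ converges. As $\mv b$ has positive entries, the nondecreasing sequence $\mv Z_n$ converges too. It follows that $(\mv T\mv G^T)^l\to\mv0$, and therefore
\begin{equation}
\mv y^\star=\sigma^2(\mv I-\mv T\mv G^T)^{-1}\mv T\mv c.
\end{equation}
The first $K$ entries of $\mv y^\star$ are the downlink powers, and the last $M$ entries give $\mv Q$ through \eqref{eq:Q}. This design meets the same rate and fronthaul constraints with no more power. If the uplink design minimizes the sum power, Theorem~\ref{thm} shows that the downlink design does as well. One linear system of size $K+M$ thus takes the place of the semidefinite program in \cite[Section~IX-B]{LLPY} and of the primal fixed-point iteration in \cite{FLLC}.

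\section{Concluding Remarks}\label{sec:end}

The duality of \cite{LLPY} is an instance of power control duality for $K+M$ users, $M$ of whom are the relays. Wyner-Ziv and multivariate compression differ from independent compression only in that these virtual users may choose their beamformers as the columns of a unit triangular matrix. Like the original theorem, the argument concerns the rates achieved by these compression strategies. It does not determine whether the capacity regions of the two relay networks coincide.

\end{document}
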